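\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\CB}{\mathbf B}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Ratios of solutions of different equations]{Ratios of solutions of different elliptic equations with the same zero set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logunov and Malinnikova proved that the ratio of two harmonic functions with a common zero set $Z$ satisfies the Harnack inequality and Cauchy estimates, with constants determined by $Z$. We show that the two functions need not solve the same equation. Let $u$ and $v$ solve two unrelated second order elliptic equations in the unit ball of $\R^n$ and have the same zero set. For analytic coefficients we prove that $f=u/v$ satisfies $\sup_{B_{1/2}}|D^\alpha f|\le\alpha!\,A^{1+|\alpha|}\inf_{B_{1/2}}|f|$, where $A=\exp(C\Lambda\log\Lambda)$ and $\Lambda=2+\HH(Z\cap B_{7/8})$. The Harnack constant is optimal up to the logarithm. For Dini continuous coefficients, assuming a doubling bound for one of the two functions, we prove the Harnack inequality and show that $f$ is as smooth as the leading coefficients. Continuity of the coefficients is not enough, and in the H\"older scale the smoothness of $f$ is optimal.
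\end{abstract}
\maketitle

\section{Introduction}
\subsection{Ratios of solutions and Harnack's inequalities}
Let $B_r=B_r(0)\subset\R^n$, $n\ge2$, and let $u,v$ be non-zero harmonic functions in $B_1$ with $Z(u)=Z(v)=Z$, where $Z(u)$ is the zero set of $u$. Answering a question of Mangoubi \cite{M}, Logunov and Malinnikova \cite{LM1,LM2} proved that $f=u/v$ is real analytic and
\begin{equation}\label{eq:LM}
\sup_{B_{1/2}}|D^\alpha f|\le \alpha!\,AR^{|\alpha|}\inf_{B_{1/2}}|f|,
\end{equation}
with non-explicit constants $A=A(Z)$ and $R=R(Z)$. Lin and Lin \cite{LL} obtained the Harnack inequality and H\"older continuity of $f$ for divergence form equations with Lipschitz coefficients, with constants controlled by the doubling index. Further uniform estimates are due to Terracini, Tortone and Vita \cite{TTV1,TTV2}. Recently Vita \cite{V} proved uniform Schauder estimates of all orders in every dimension.

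In all these estimates $u$ and $v$ solve the \emph{same} equation. This is used through the linear combinations $u-cv$, the maximum principle for $f$, or a degenerate equation for $f$. In a single domain some assumption of this kind is necessary. De Silva and Savin \cite{DS} proved the boundary Harnack principle in Lipschitz domains for two operators with the same principal part. However, positive solutions of $\Delta v=0$ and $\Delta u+\partial_1\partial_2u=0$ in a quadrant that vanish on its sides decay at the vertex at different rates.

For two different equations and a common nodal set, Lin and Lin \cite[Theorem 1.2]{LL} showed that a bound for the frequency of $v$ implies a bound for the frequency of $u$. We prove that the functions themselves are comparable and that their ratio is regular. Thus the nodal set determines a solution up to a controlled factor, even when the equation is unknown. A simple instance is the pair formed by the minimal graph $x_2\tan x_1$ and the harmonic function $x_1x_2$.

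\subsection{Main results}
We consider operators with real coefficients in $B_1$,
\[
L=\sum_{i,j=1}^n a_{ij}\partial_i\partial_j+\sum_{i=1}^n b_i\partial_i+b_0,\qquad \lambda^{-1}I\le (a_{ij})\le\lambda I,
\]
and their real solutions in $W^{2,n}_{\rm loc}$. We write $\|w\|_{x,r}=\sup_{B_r(x)}|w|$ and $\|w\|_r=\|w\|_{0,r}$.

Let $\omega>0$ be a non-decreasing function such that $\omega(t)t^{-\gamma}$ is non-increasing for some $\gamma\in(0,1)$ and
\[
\omega_*(r)=\int_0^r\omega(t)\,\frac{dt}t<\infty.
\]
Every Dini modulus of continuity has a majorant of this form. For $k\ge0$ we write $L\in\mathcal L_{k,\omega}$ if the norms of $a_{ij}$ in $C^{k,\omega}$, of $b_1,\dots,b_n$ in $C^{k-1,\omega}$ and of $b_0$ in $C^{k-2,\omega}$ are at most $\lambda$. A space with a negative index means $L^\infty$.

\begin{theorem}\label{th:dini}
Let $L_1,L_2\in\mathcal L_{k,\omega}$, $L_1u=L_2v=0$ in $B_1$, and $Z(u)=Z(v)$. Suppose that for a positive integer $N$
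\begin{equation}\label{eq:doub}
0<\|v\|_{x,2r}\le2^N\|v\|_{x,r}
\end{equation}
whenever $x\in B_{3/4}$ and $0<r\le1/16$. Then $f=u/v$ extends to a non-vanishing function in $B_{1/2}$ and
\[
\|f\|_{C^{k,\omega_*}(B_{1/2})}\le C\inf_{B_{1/2}}|f|,\qquad C=C(n,\lambda,k,\omega,N).
\]
\end{theorem}

If $v\not\equiv0$ is harmonic, or more generally if the leading coefficients of $L_2$ are Lipschitz, then \eqref{eq:doub} holds for some $N$, see \cite{GL}. Nothing is assumed about the growth of $u$, and $L_1$ may fail to have the unique continuation property. For $\omega(t)=t^\gamma$ the theorem gives $f\in C^{k,\gamma}$. This is optimal, see Section \ref{ss:ex}.

Our main result extends \eqref{eq:LM} itself to pairs of equations, with explicit constants. We write $L\in\mathcal L_{\rm an}$ if each coefficient $a$ of $L$ satisfies $|D^\alpha a|\le\lambda^{1+|\alpha|}\alpha!$ in $B_1$ for all $\alpha$.

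\begin{theorem}\label{th:an}
Let $L_1,L_2\in\mathcal L_{\rm an}$, and let $u,v\not\equiv0$ satisfy $L_1u=L_2v=0$ in $B_1$ and $Z(u)=Z(v)=Z$. Put $\Lambda=2+\HH(Z\cap B_{7/8})$. Then $f=u/v$ extends to a non-vanishing real analytic function in $B_{1/2}$, and for every multiindex $\alpha$
\[
\sup_{B_{1/2}}|D^\alpha f|\le\alpha!\,A^{1+|\alpha|}\inf_{B_{1/2}}|f|,\qquad A=\exp(C\Lambda\log\Lambda),
\]
where $C=C(n,\lambda)$.
\end{theorem}

The harmonic functions $e^{\pm Tx_1}\sin Tx_2$ show that the Harnack constant must be at least $e^{c\Lambda}$. We do not know whether the logarithm is needed.

No maximum principle is available for $f$. We replace it by an effective division theorem, Proposition \ref{pr:key}, in which the numerator is an \emph{arbitrary} analytic function vanishing on $Z$. Its proof is a multiscale version of the argument of Brelot and Choquet \cite{BC}, who showed that a harmonic polynomial has no non-constant factor of constant sign.

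We will need two classical facts.

\begin{lemma}\label{l:cl}
{\rm(i)} If $P\ne0$ is a harmonic polynomial, then every polynomial that vanishes on $Z(P)$ is divisible by $P$.

{\rm(ii)} If $v\not\equiv0$ solves an elliptic equation with analytic coefficients in a ball or in $\R^n$, then the complement of $\{v=|\nabla v|=0\}$ is connected.
\end{lemma}

Part (i) is due to Murdoch \cite[Theorem 2 and Lemma 4]{Mu}. In (ii), uniqueness for the Cauchy problem shows that the analytic set $\{v=|\nabla v|=0\}$ contains no piece of a hypersurface, so its dimension is at most $n-2$.

\subsection*{Structure of the paper}
In Section \ref{se:2} we transfer the doubling property from $v$ to $u$ and approximate solutions by polynomials. Theorem \ref{th:dini} is proved in Section \ref{se:3}. Section \ref{se:4} contains facts about holomorphic functions and a bound for the growth of a solution in terms of $\Lambda$. The division theorem is proved in Section \ref{se:5}, and Theorem \ref{th:an} in Section \ref{se:6}. Constants $c,C$ depend on $n,\lambda,k,\omega,N$ in Sections \ref{se:2} and \ref{se:3}, and only on $n,\lambda$ afterwards, unless stated otherwise.

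\section{Toolbox for Dini coefficients}\label{se:2}
\subsection{Elliptic estimates and compactness}
In this section and the next one a \emph{solution} means a solution of $Lw=0$ for some $L\in\mathcal L_{k,\omega}$. We use the scale invariant interior $W^{2,p}$ and gradient estimates, the Harnack inequality and the Aleksandrov maximum principle, see \cite[Chapter 9]{GT}.

\begin{lemma}\label{l:comp}
Let $v_j$ be solutions that satisfy \eqref{eq:doub} at points $x_j\in B_{3/4}$ for all $r\le r_0$, and let $r_j\to0$. Then a subsequence of
\[
V_j(y)=v_j(x_j+r_jy)/\|v_j\|_{x_j,r_j}
\]
converges in $C^1_{\rm loc}(\R^n)$ to a polynomial $P\ne0$ that is harmonic after a linear change of variables. Every zero of $P$ is a limit of zeros of $V_j$.
\end{lemma}
\begin{proof}
We have $\|V_j\|_1=1$ and $\|V_j\|_T\le(2T)^N$ for $1\le T\le r_0/r_j$. Along a subsequence, the rescaled operators converge to an operator with constant coefficients and no lower order terms. The interior estimates and Liouville's theorem give $P$. By the strong maximum principle, $P$ changes sign near each of its zeros.
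\end{proof}

\subsection{Transfer of the doubling property}
Let $u,v$ be as in Theorem \ref{th:dini}, and let $\delta(x)=\dist(x,Z(v))$. The next estimate is obtained by the chain construction of \cite{LM2,LL}.

\begin{lemma}\label{l:carl}
There are $\varepsilon,r_1,C>0$ such that for $x\in B_{2/3}$ and $r\le r_1$
\[
\|u\|_{x,r}\le C\sup\{|u(y)|:\ y\in B_{3r}(x),\ |v(y)|\ge\varepsilon\|v\|_{x,r}\}.
\]
\end{lemma}
\begin{proof}
There is $c_1>0$ with the following property: if $y\in B_{3/4}$ and $0<\delta(y)\le c_1$, then some $y'$ satisfies
\begin{equation}\label{eq:step}
|y'-y|\le\delta(y)/2,\qquad |v(y')|\ge(1+c_1)|v(y)|.
\end{equation}
Otherwise Lemma \ref{l:comp}, with centers $y_j$ and radii $\delta(y_j)$, gives a polynomial $P\neq0$ that has a zero on the unit sphere and satisfies $|P|\le|P(0)|$ in $B_{1/2}$. This contradicts the maximum principle.

Take $r_1$ small and rescale so that $x=0$, $r=1$, $\|v\|_1=1$. Denote the supremum in the statement by $M$, and put $d=\min(1,\delta)$. The Harnack inequality and \eqref{eq:doub} give
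\[
|v(y)|\ge c\|v\|_{y,d(y)/2}\ge c\,d(y)^N,\qquad y\in B_3\setminus Z(v).
\]
Start from $y=y_0\in B_2\setminus Z(v)$ and repeat the step \eqref{eq:step} as long as $|v(y_i)|<\varepsilon$. If $\varepsilon$ is small, the steps have lengths at most $C|v(y_i)|^{1/N}$. The numbers $|v(y_i)|$ grow geometrically, so the total length is at most $C\varepsilon^{1/N}<1$. Thus the chain stays in $B_3$, and it stops after at most $C+C\log(1/d(y))$ steps. The Harnack inequality for $u$ along the chain yields $|u(y)|\le CMd(y)^{-\beta}$ with a constant $\beta>0$.

Let $1\le t<t+\rho\le2$, $y\in B_t$ and $0<\eta<1/2$. If $d(y)\le\eta\rho$, then $|u(y)|\le C'\eta\|u\|_{t+\rho}$ by the gradient estimate. Hence
\[
\|u\|_t\le C'\eta\|u\|_{t+\rho}+CM(\eta\rho)^{-\beta}.
\]
Fix $\eta$ with $C'\eta\le2^{-\beta-1}$ and iterate with $\rho=\frac12,\frac14,\dots$ to get $\|u\|_1\le CM$.
\end{proof}

For Lipschitz coefficients the following statement is contained in \cite{LL}. The proof below does not use unique continuation for $L_1$.

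\begin{prop}\label{pr:tr}
There are $r_0,N'>0$ such that $\|u\|_{x,2r}\le2^{N'}\|u\|_{x,r}$ for $x\in B_{1/2}$ and $r\le r_0$.
\end{prop}
\begin{proof}
Otherwise there are pairs $u_j,v_j$, points $x_j$ and radii $r_j\to0$ with $\|u_j\|_{x_j,2r_j}/\|u_j\|_{x_j,r_j}\to\infty$. Let $V_j\to P$ as in Lemma \ref{l:comp}. Fix $y_0\in B_1$ with $P(y_0)\ne0$, and put $U_j(y)=u_j(x_j+r_jy)/u_j(x_j+r_jy_0)$.

Choose a point $y_\Omega$ in each nodal domain $\Omega$ of $P$. For large $j$, the Harnack inequality shows that $|U_j|$ is comparable to $|U_j(y_\Omega)|$ on any given compact subset of $\Omega$. Call $\Omega$ \emph{good} if the sequence $U_j(y_\Omega)$ is bounded. The domain containing $y_0$ is good.

Let $P(z)=0$ and $\nabla P(z)\ne0$. A small ball $B_{4\rho}(z)$ meets just two nodal domains $\Omega_\pm$. Suppose that $\Omega_-$ is good, while $|U_j(y_{\Omega_+})|\to\infty$ along a subsequence. For large $j$ the sets $B_{3\rho}(z)\cap\{|V_j|\ge\varepsilon\|V_j\|_{z,\rho}\}$ lie in a fixed compact subset of $\Omega_+\cup\Omega_-$. By Lemma \ref{l:carl}, the functions $U_j/U_j(y_{\Omega_+})$ are uniformly bounded in $B_\rho(z)$. A subsequence converges there to a solution of an elliptic equation with constant coefficients. The limit vanishes in $\Omega_-$ but not in $\Omega_+$, which contradicts its analyticity.

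By Lemma \ref{l:cl}(ii), all nodal domains are therefore good. Now Lemma \ref{l:carl} shows that $\|U_j\|_2$ is bounded. Since $\|U_j\|_1\ge1$, this is a contradiction.
\end{proof}

\subsection{Approximation by polynomials}
Let $\sigma(r)=r^k\omega(r)$, and let $\PP_m$ be the space of polynomials of degree at most $m$. We decrease $r_0$ if necessary and keep it fixed from now on.

\begin{lemma}\label{l:app}
Let $x\in B_{1/2}$, $r\le r_0$, and let $w$ be a solution with $\|w\|_{x,R}\le E(R/r)^N$ for $r\le R\le r_0$. Then $\|w-p\|_{x,r}\le CE\sigma(r)$ for some $p\in\PP_{N+k+1}$.
\end{lemma}
\begin{proof}
We move $x$ to the origin. If $r>r_0/8$, take $p=0$. Otherwise let $R_j=2^jr$ and choose $J$ with $r_0/4<R_J\le r_0/2$.

Let $Lw=0$. Define $L'$ by replacing $a_{ij},b_i,b_0$ with their Taylor polynomials of degrees $k,k-1,k-2$, where a negative degree means the zero polynomial. As $r_0$ is small, $L'$ is uniformly elliptic in $B_{r_0}$, and the Dirichlet problem and the Aleksandrov estimate are available in smaller balls. Let $L'h_j=0$ in $B_{R_j}$ and $h_j=w$ on the boundary. The $W^{2,n}$ estimate gives
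\[
\|w-h_j\|_{R_j}\le CR_j\|(L'-L)w\|_{L^n(B_{R_j})}\le C\sigma(R_j)\|w\|_{2R_j}\le CE\sigma(r)2^{j(N+k+1)}.
\]
Put $e_j=h_j-h_{j+1}$ for $1\le j<J$, and $e_J=h_J$. Then
\[
\|e_j\|_{R_j}\le CE\sigma(r)2^{j(N+k+1)};
\]
for $j=J$ we use $\sigma(R_J)\ge c$. Since $L'e_j=0$ and $L'$ has smooth coefficients, $e_j$ differs in $B_r$ from its Taylor polynomial of degree $N+k+1$ by at most
\[
C2^{-j(N+k+2)}\|e_j\|_{R_j}\le CE\sigma(r)2^{-j}.
\]
It remains to write $w=(w-h_1)+\sum_je_j$.
\end{proof}

\section{Proof of Theorem \ref{th:dini}}\label{se:3}
\subsection{Approximate division}
We follow the scheme of Vita \cite{V}: blow up the error of the best approximation of $u$ by polynomial multiples of $v$, and apply Murdoch's lemma. Here the error satisfies no useful equation. Its compactness comes from Lemma \ref{l:app}, applied to $u$ and $v$ separately.

\begin{prop}\label{pr:div}
Let $u,v$ be solutions with $Z(v)\subset Z(u)$, and let $x\in B_{1/2}$. Suppose that \eqref{eq:doub} holds at $x$ for $r\le r_0$ and that $\|u\|_{x,r_0}\le\|v\|_{x,r_0}$. Then there is $Q_x\in\PP_k$ with coefficients bounded by $C$ such that
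\[
\|u-Q_xv\|_{x,r}\le Cr^k\omega_*(r)\|v\|_{x,r},\qquad r\le r_0.
\]
\end{prop}
\begin{proof}
We move $x$ to the origin. By \eqref{eq:doub} it suffices to consider the radii $2^{-i}r_0$, and all radii $r,R,\rho$ below are of this form. Put
\[
e(r)=\min_{q\in\PP_k}\|u-qv\|_r/\|v\|_r,
\]
and let $q_r$ be a minimizer. By \eqref{eq:doub} and the gradient estimate, $|v|\ge\|v\|_r/2$ on a ball of radius $cr$ inside $B_r$. Hence
\begin{equation}\label{eq:nd}
\|qv\|_r\ge c\|q\|_r\|v\|_r,\qquad q\in\PP_k,
\end{equation}
and consequently
\begin{equation}\label{eq:q}
\|q_r\|_r\le C\|u\|_r/\|v\|_r,\qquad \|q_r-q_{2r}\|_r\le C\big(e(r)+e(2r)\big).
\end{equation}
We claim that $e(r)\le C\sigma(r)$. Granting this, \eqref{eq:q} shows that $q_r$ converges as $r\to0$ to a polynomial $Q_x$ with
\[
\|Q_x-q_r\|_r\le C\sum_{\rho\le r}(r/\rho)^k\sigma(\rho)\le Cr^k\omega_*(r),
\]
and the proposition follows.

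Suppose that the claim fails. Then for each $j$ there is a pair $u_j,v_j$ for which $e(r)\ge j\sigma(r)$ at some radius. Let $r_j$ be the largest such radius, and let $\theta_j=e(r_j)/\sigma(r_j)\ge j$. We omit the index $j$ in $e$ and $q_r$. Then
\begin{equation}\label{eq:sel}
e(R)\le\theta_j\sigma(R),\qquad r_j\le R\le r_0.
\end{equation}
Since $e(r)\le\|u_j\|_r/\|v_j\|_r\le(r_0/r)^N$, we have $r_j\to0$.

Let $\kappa_j=\max_{r_j\le R\le r_0}\|u_j\|_R/\|v_j\|_R$. For each fixed $\rho$, summing \eqref{eq:q} and \eqref{eq:sel} over the radii below $\rho$ gives
\[
\kappa_j\le C(r_0/\rho)^N+C\theta_j\sum_{R\le\rho}\sigma(R).
\]
By the Dini condition, $\kappa_j/\theta_j\to0$.

Let $V_j\to P$ as in Lemma \ref{l:comp}, and put
\[
W_j(y)=\frac{(u_j-q_{r_j}v_j)(r_jy)}{\theta_j\sigma(r_j)\|v_j\|_{r_j}},\qquad\text{so that}\quad\min_{q\in\PP_k}\|W_j-qV_j\|_1=1.
\]
Fix $T=2^i$. For large $j$, \eqref{eq:q} and \eqref{eq:sel} imply
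\begin{equation}\label{eq:gr}
\|W_j\|_T\le C\|V_j\|_T\sum_{l=0}^i(T/2^l)^k2^{l(k+\gamma)}\le CT^{k+\gamma}\|V_j\|_T.
\end{equation}
Apply Lemma \ref{l:app} in $B_{Tr_j}$ to $v_j$ with $E=C\|v_j\|_{Tr_j}$, and to $u_j$ with $E=C\kappa_j\|v_j\|_{Tr_j}$. Since $\|q_{r_j}\|_{r_j}\le C\kappa_j$, the uniform distance on $B_T$ from $W_j$ to $\PP_{N+2k+1}$ is at most $C(T)\kappa_j/\theta_j\to0$. Hence a subsequence of $W_j$ converges locally uniformly to a polynomial $W$.

Each $W_j$ vanishes on $Z(V_j)$, so $W$ vanishes on $Z(P)$. By Lemma \ref{l:cl}(i), $W=QP$ with a polynomial $Q$, and $\deg Q\le k$ by \eqref{eq:gr}. Then $\|W_j-QV_j\|_1\to0$, a contradiction.
\end{proof}

\subsection{The Harnack inequality and smoothness of the ratio}
By Proposition \ref{pr:tr}, after increasing $N$ both $u$ and $v$ satisfy \eqref{eq:doub} for $x\in B_{1/2}$ and $r\le r_0$. Normalize them by $\|u\|_{r_0}=\|v\|_{r_0}=1$. A chain of balls shows that $\|u\|_{x,r_0}$ and $\|v\|_{x,r_0}$ lie between $c$ and $C$ for all $x\in B_{1/2}$. So Proposition \ref{pr:div}, applied to a constant multiple of $u$, gives polynomials $Q_x$ for all these $x$.

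Let $r=|x-y|\le r_0/2$. Comparing the approximations in $B_r(x)\subset B_{2r}(y)$ and using \eqref{eq:nd}, we get $\|Q_x-Q_y\|_{x,r}\le Cr^k\omega_*(r)$. Thus
\[
|D^\alpha Q_x(x)-D^\alpha Q_y(x)|\le C|x-y|^{k-|\alpha|}\omega_*(|x-y|),\qquad|\alpha|\le k.
\]
These are Whitney's conditions. They show that $f(x)=Q_x(x)$ satisfies $D^\alpha f(x)=D^\alpha Q_x(x)$ and $\|f\|_{C^{k,\omega_*}(B_{1/2})}\le C$. Letting $r\to0$ in Proposition \ref{pr:div} gives $u=fv$.

In the same way $v=\tilde fu$, where $\tilde f$ is continuous and $|\tilde f|\le C$. By \eqref{eq:doub}, $Z(v)$ has no interior points in $B_{1/2}$. Hence $f\tilde f=1$ and $|f|\ge c$. \qed

\subsection{Concluding remarks}\label{ss:ex}
Let $\rho=(x_1^2+x_2^2)^{1/2}$, $v=x_1x_2$ and $u=\phi(\rho)v$ with $\phi>0$. Then
\[
\Delta u=x_1x_2\Big(\phi''+\frac{5\phi'}\rho\Big),\qquad
\partial_1\partial_2u=\phi+\rho\phi'+\frac{x_1^2x_2^2}{\rho^2}\Big(\phi''-\frac{\phi'}\rho\Big).
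\]
So $\Delta v=0$ and $\Delta u+a\,\partial_1\partial_2u=0$, where $a=-\Delta u/\partial_1\partial_2u$. Let $\varepsilon>0$ be small.

For $\phi=\log(1/(\varepsilon\rho))$ the coefficient $a$ is small and continuous, while $f=\phi$ is unbounded. Hence the Dini condition cannot be replaced by continuity.

For $\phi=1+\varepsilon\rho^{k+\gamma}$ the coefficient $a$ is small and belongs to $C^{k,\gamma}$, while $f$ belongs to no better H\"older class. Hence the extra derivative that the ratio has for a single equation \cite{V} is lost for two equations.

\section{Toolbox for analytic coefficients}\label{se:4}
\subsection{Holomorphic functions}
We denote balls in $\mathbb C^n$ by $\CB_r(x)$, and put $\CB_r=\CB_r(0)$ and $M_F(r)=\sup_{\CB_r}|F|$. We use the following standard facts.
\begin{itemize}
\item \emph{Extension} (see \cite[Section 7.5]{Ho}). There is $\kappa=\kappa(n,\lambda)>0$ such that if $L\in\mathcal L_{\rm an}$ and $Lu=0$ in $B_r(x)\subset B_1$, then $u$ extends holomorphically to $\CB_{\kappa r}(x)$, where $|u|\le C\|u\|_{x,r}$.
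\item \emph{Three circles.} For holomorphic $F$, $\log M_F(r)$ is convex in $\log r$.
\item \emph{Remez inequality.} If $M_F(5R)\le e^mM_F(R)$ and $B'\subset B_R$ is a real ball of radius $\rho R$, then
\begin{equation}\label{eq:rem}
\sup_{B'}|F|\ge(\rho/2)^{Cm}M_F(R).
\end{equation}
\end{itemize}
To obtain \eqref{eq:rem}, apply the three circles theorem at the center of $B'$, and pass from a complex ball to a real one by the two constants theorem on complexified real lines.

\subsection{Growth and the area of the zero set}
For harmonic functions, Wang \cite{W} recently proved that the doubling index is bounded linearly by the nodal area, improving \cite{LPS}. We need this bound for variable coefficients, so we include a proof based on his method. Part (b) of the next lemma is a variant of \cite[Lemma 2.1]{W}. Part (a) is a form of an estimate of Donnelly and Fefferman \cite[Proposition 5.11]{DF}.

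\begin{lemma}\label{l:1d}
Let $\varphi_j$ be subharmonic in the disc $\D_{100}\subset\mathbb C$, with $\varphi_j\le C_0$ and $\max_{[-10,10]}\varphi_j\ge-C_0$.

{\rm(a)} For $0<y\le1$,
\[
\int_{-10}^{10}\Big(\max_{|z-x|\le y}\varphi_j(z)-\varphi_j(x)\Big)^{1/2}dx\le C(C_0)\,y^{1/2}.
\]

{\rm(b)} Suppose that $\varphi_j=M_j^{-1}\log|F_j|$ with $M_j>0$ and holomorphic $F_j$, and that $\frac{d}{dx}\varphi_j\to0$ in measure on $(-5,5)$. If all $\varphi_j$ are non-positive on a fixed interval $I\Subset(-5,5)$, then $\limsup_j\varphi_j(0)\le0$.
\end{lemma}
\begin{proof}
Constants here depend on $C_0$. In $\D_{20}$ we have the Riesz decomposition $\varphi_j(z)=\int\log|z-\zeta|\,d\mu_j(\zeta)+\Re H_j(z)$. Here $\mu_j\ge0$ is carried by $\D_{30}$, $H_j$ is holomorphic, and $\|\mu_j\|,|H_j|,|H_j'|\le C'$. In the upper half of $\D_{20}$ define
\[
\Phi_j(z)=\int\log\big(z-\Re\zeta+i|\Im\zeta|\big)\,d\mu_j(\zeta)+H_j(z),\qquad G_j=C'+1+i\Phi_j'.
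\]
These functions are locally uniformly bounded, and $\Re G_j\ge1$. For $|x|\le11$ and $|t|\le y\le1$, comparison of the kernels gives
\begin{equation}\label{eq:ker}
\varphi_j(x+it)\le\Re\Phi_j(x+iy)+Cy,\qquad\int_{-10}^{10}|\Re\Phi_j(x+iy)-\varphi_j(x)|\,dx\le Cy.
\end{equation}

The positive harmonic function $\Re G_j^{1/2}$ is comparable to $|G_j|^{1/2}$. Therefore $\int_{-10}^{10}|G_j(x+iy)|^{1/2}dx\le C$, and $|G_j(x'+iy)|\le C|G_j(x+iy)|$ for $|x'-x|\le y$. It follows that
\[
\max_{|z-x|\le y}\varphi_j(z)-\varphi_j(x)\le|\Re\Phi_j(x+iy)-\varphi_j(x)|+Cy|G_j(x+iy)|,
\]
which proves (a).

In (b) we may assume that $\Phi_j\to\Phi$ and $G_j\to G$ locally uniformly. The harmonic functions $\arg G_j$ are bounded by $\pi/2$. On $(-5,5)$, outside a finite set, their boundary values satisfy $|\arg G_j|\le|\Im G_j|=|\frac d{dx}\varphi_j|$. Hence $\arg G$ vanishes continuously on $(-5,5)$. By reflection of $\log G$, the functions $G$ and $\Phi$ extend across this interval, and $\Re\Phi$ equals a constant $a$ on it. Letting $j\to\infty$ and then $y\to0$ in \eqref{eq:ker}, we obtain $\limsup_j\varphi_j(0)\le a$ and $a|I|=\lim_j\int_I\varphi_j\le0$.
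\end{proof}

\begin{prop}\label{pr:area}
Let $L\in\mathcal L_{\rm an}$, $Lu=0$ in $B_1$, $u\not\equiv0$, and let $\Lambda=2+\HH(Z(u)\cap B_{7/8})$. For $x\in B_{1/2}$ and $0<r\le1/4$,
\[
\|u\|_{3/4}\le e^{C\Lambda}\|u\|_{x,r},\qquad C=C(n,\lambda,r).
\]
\end{prop}
\begin{proof}
Let $K=\max(1000n/\kappa,1/r)$. For $x\in B_{7/8}$ put
\[
d(x)=(7/8-|x|)/K,\qquad m(x)=\log\big(\|u\|_{x,2d(x)}/\|u\|_{x,d(x)}\big).
\]
Note that $B_{d(y)}(y)\subset B_{2d(x)}(x)$ when $|y-x|\le d(x)/2$. Using chains of such balls, we see that it suffices to prove $d^{n-1}m\le C\Lambda$.

By analyticity, $m=O(\log(1/d))$ with a constant depending on $u$. So $d^{n-1}m$ attains its maximum at some $x_0\in B_{7/8}$. Let $\rho=d(x_0)$ and $M=m(x_0)$. In $B_{K\rho/2}(x_0)$ we have $d\ge\rho/2$ and $m\le2^{n-1}M$, whence $\|u\|_{x_0,K\rho/2}\le e^{CM}\|u\|_{x_0,\rho}$. Thus $U(z)=u(x_0+\rho z)/\|u\|_{x_0,\rho}$ satisfies
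\[
\|U\|_1=1,\qquad\|U\|_2=e^M,\qquad M_U(500n)\le Ce^{CM}.
\]
It is enough to show that $M\le C(1+\HH(Z(U)\cap B_{10}))$. If this fails, there are such functions $U_j$ with $M_j\to\infty$ and $\HH(Z(U_j)\cap B_{10})=o(M_j)$. Put $\varphi_j=M_j^{-1}\log|U_j|\le C_0$.

We first show that $\nabla\varphi_j\to0$ in measure on $B_9$. Fix $\eta,T>0$ and let $t=T/M_j$. Define $\varphi_j^{(i)}(z)$ as the maximum of $\varphi_j(z+\zeta)$ over $|\zeta_1|,\dots,|\zeta_i|\le2t$, $\zeta_{i+1}=\dots=\zeta_n=0$. These functions are plurisubharmonic and majorize $\varphi_j=\varphi_j^{(0)}$.

A positive superharmonic function $\psi$ in $\D_{100}$ satisfies $\int_{-10}^{10}\psi\le C\min_{[-10,10]}\psi$. Applying this to $C_0-\varphi_j$ in each variable, we see that $\varphi_j$ is bounded in $L^1([-10,10]^n)$. Hence Lemma \ref{l:1d}(a), with a constant depending on $\eta$, applies to $\varphi_j^{(i-1)}$ on all lines in the $i$-th direction, except for a family of measure $\eta$. Summing over $i$, we get $\varphi_j^{(n)}-\varphi_j\le C(\eta)t$ outside a subset of the cube of measure $C\eta$. There
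\begin{equation}\label{eq:good}
\|U_j\|_{y,2t}\le C(\eta,T)|U_j(y)|.
\end{equation}
By Fubini's theorem, $\HH(Z(U_j)\cap B_{2t}(y))=o(t^{n-1})$ uniformly in $y\in B_9$ outside another set of measure $\eta$.

For large $j$ and $y$ outside both sets, $U_j$ has no zeros in $B_t(y)$. Indeed, otherwise \eqref{eq:good} gives a sequence $U_j(y_j+t\,\cdot)/U_j(y_j)$ that converges in $B_2$ to a non-zero solution with a zero in $\overline B_1$. The limit changes sign. So the zero sets of the rescaled functions separate two fixed balls, and their areas do not tend to zero. Now the Harnack inequality and the gradient estimate give $|\nabla\varphi_j(y)|\le C/T$. Since $\eta$ and $T$ are arbitrary, $\nabla\varphi_j\to0$ in measure.

Choose $z_j\in\overline B_2$ with $\varphi_j(z_j)=1$. Integrating in polar coordinates around $z_j$, we find unit vectors $e_j$ such that the line $z_j+\R e_j$ meets $B_{1/2}$ and $\frac d{ds}\varphi_j(z_j+se_j)\to0$ in measure on $(-5,5)$. Along a subsequence, $z_j+Ie_j\subset B_1$ for a fixed interval $I$, and $\varphi_j\le0$ there. This contradicts Lemma \ref{l:1d}(b).
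\end{proof}

\section{Key estimate}\label{se:5}
\subsection{Main proposition}
In this section $L$ is elliptic in $B_1$, $a_{ij}(0)=\delta_{ij}$, and the coefficients of $L$ are holomorphic and bounded by $\lambda$ in $\CB_1$.

\begin{prop}\label{pr:key}
Let $v,w$ be holomorphic in $\CB_1$, real on $B_1$, and bounded by $1$. Suppose that $Lv=0$, that $M_v(1/2)\ge e^{-N}$ with $N\ge2$, and that $w$ vanishes at all real zeros of $v$. Then $w/v$ is holomorphic in $\CB_\rho$ with $\rho=N^{-CN}$, and $|w/v|\le N^{CN}$ there.
\end{prop}

The complex zeros of $v$ that are not zeros of $w$ form a non-negative factor $g$ of $v=gh$. Then $vh\ge0$. On the other hand, if $g$ grows at some scale, then $h$ has smaller degree than $v$ at this scale, and the two functions are nearly orthogonal. These facts are compatible only when the degree of $v$ changes near that scale, and its total change over all scales is $O(N)$.

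\subsection{Three lemmas}
We may assume that $w\not\equiv0$.

\begin{lemma}\label{l:fac}
There are holomorphic functions $g,g_1,h$ in $\CB_{1/2}$ such that
\[
v=gh,\qquad w=g_1h,\qquad g\ge0\ \text{ in }B_{1/2},\qquad|g|,|g_1|,|h|\le e^{CN}\ \text{ in }\CB_{1/4}.
\]
\end{lemma}
\begin{proof}
The second Cousin problem is solvable in a ball, so there is a holomorphic $g_0$ in $\CB_1$ whose zero divisor is the polar divisor of $w/v$. Then $v/g_0$ and $wg_0/v$ are holomorphic. The norm of $\log|v|$ in $L^1(\CB_{7/8})$ is $O(N)$. Hence the positive current $i\partial\bar\partial\log|g_0|\le i\partial\bar\partial\log|v|$ has mass $O(N)$ in $\CB_{3/4}$.

Write $\log|g_0|=p+H$ in $\CB_{3/4}$, where $p$ is the Newtonian potential of the Riesz mass in this ball and $H$ is harmonic. Then $\|p\|_{L^1(\CB_{3/4})}=O(N)$. The coefficients of $\partial\bar\partial H$ are harmonic and are $O(N)$ as distributions. So they are $O(N)$ in $\CB_{2/3}$, as are their derivatives of any fixed order. By the Poincar\'e--Dolbeault lemma, $H=\Re\chi+O(N)$ in $\CB_{1/2}$ with a holomorphic $\chi$.

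Put $g_2=g_0e^{-\chi}$. Its divisor is invariant under complex conjugation, so $g_2(z)\overline{g_2(\bar z)}$ has a holomorphic square root $g$. This function has the same divisor as $g_0$, is real on $B_{1/2}$, and $\|\log|g|\|_{L^1(\CB_{1/2})}=O(N)$. Let $h=v/g$ and $g_1=w/h$. The three upper bounds follow from the sub-mean value inequality for the logarithms.

Near a real point where $v\ne0$ or $\nabla v\ne0$, the function $w/v$ is analytic, so $g$ does not vanish at that point. By Lemma \ref{l:cl}(ii), $g$ does not change sign in $B_{1/2}$, and we may choose $g\ge0$.
\end{proof}

Let $\|\cdot\|_S$ be the $L^2$ norm on the unit sphere $S\subset\R^n$ with normalized measure. Let $\Pi_l$ be the projection onto spherical harmonics of order $l$. For $F\in\{v,h\}$ let $F=\sum F_j$ be the expansion in homogeneous polynomials. We fix an integer $d=\lceil C_0N\rceil$ and consider the maximal term
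\[
\mu_F(r)=\max_{j\le d}r^j\|F_j\|_S.
\]
By the three circles theorem, $M_v(r)\ge r^{CN}$ for $r\le1/4$. By Lemma \ref{l:fac}, the same bound holds for $g$ and $h$. Also $M_{F_j}(1)\le e^{CN}4^j$ and $M_{F_j}(1)\le C^j\|F_j\|_S$. Hence, if $C_0$ is large, then for all $r\le1/100$
\begin{equation}\label{eq:tail}
\sum_{j>d}M_{F_j}(r)\le r^{d/2},\qquad r^{d/20}\le\mu_F(r)\le M_F(r)\le r^{-d/20}.
\end{equation}
The lower bound here comes from $M_F(r/(2C))\le2\mu_F(r)+r^{d/2}$. We will also use that a homogeneous polynomial $p$ of degree at most $d$ satisfies
\[
\|\nabla p\|_S+\sup_S|p|\le N^C\|p\|_S.
\]

\begin{lemma}\label{l:orth}
There are $C_1$ and $C$ such that for all $K\ge N^{C_1}$ and $r\le K^{-4}$
\[
\mu_v(r)^2\le N^CM_g(r)\,\mu_v(r/K)\,\mu_h(Kr).
\]
\end{lemma}
\begin{proof}
Write $L=\Delta+\sum_{i\ge1}L^{(i)}$, where $L^{(i)}$ contains the homogeneous terms of degrees $i$, $i-1$, $i-2$ of the coefficients of orders $2$, $1$, $0$ respectively. The equation $Lv=0$ reads
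\[
\Delta v_j=-\sum_{i=1}^jL^{(i)}v_{j-i}.
\]
The coefficients of $L^{(i)}$ are bounded by $\lambda$ on $S$. Differentiation and multiplication by a coordinate each change the order of a spherical harmonic by $\pm1$. So $L^{(i)}$ changes it by at most $i+2\le3i$. Further, for a homogeneous harmonic polynomial $Y_l$ of degree $l$,
\[
\Delta(|x|^{j-l}Y_l)=(j-l)(j+l+n-2)|x|^{j-l-2}Y_l.
\]
Thus for $l<j\le d$
\[
\|\Pi_lv_j\|_S\le\|\Pi_l\Delta v_j\|_S\le N^C\sum_{i=1}^j\max_{l'\le l+3i}\|\Pi_{l'}v_{j-i}\|_S.
\]
For $1\le t\le K$ put $A_t=\max_{l\le j\le d}r^jt^{-l}\|\Pi_lv_j\|_S$. The last inequality gives
\begin{equation}\label{eq:off}
r^jt^{-l}\|\Pi_lv_j\|_S\le N^CA_t\sum_{i\ge1}(rt^3)^i\le N^CK^{-1}A_t,\qquad l<j\le d.
\end{equation}
If $C_1$ is large, the maximum $A_t$ is therefore attained with $l=j$, and $A_t\le\mu_v(r/t)$.

First take $t=1$, and let $A_1=r^j\|\Pi_jv_j\|_S$. Clearly $\mu_v(r)\le(d+1)A_1$. By \eqref{eq:off} and \eqref{eq:tail},
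\[
\|v(r\,\cdot)\|_S\ge\|\Pi_jv(r\,\cdot)\|_S\ge A_1-dN^CK^{-1}A_1-r^{d/2}\ge N^{-C}\mu_v(r).
\]
Now take $t=K$. Since $\Pi_lh_i=0$ for $l>i$, we have for $i,j\le d$
\[
r^{i+j}\Big|\int_Sv_jh_i\Big|\le\sum_{l\le i}K^lA_K\,r^i\|h_i\|_S\le(d+1)\,\mu_v(r/K)\,\mu_h(Kr).
\]
By \eqref{eq:tail}, the terms with $i>d$ or $j>d$ contribute in total at most
\[
3r^{9d/20}\le r^{d/10}\le\mu_v(r/K)\mu_h(Kr).
\]
Hence $\int_S(vh)(rx)\le N^C\mu_v(r/K)\mu_h(Kr)$. Finally, $g\ge0$ implies $v^2\le M_g(r)\,vh$ on the sphere of radius $r$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:prod}
Let $R\le1/100$ and $m=\log(M_g(5R)/M_g(R))$. Then
\[
M_g(R)\,\mu_h(R)\le N^{C(1+m)}\mu_v(R).
\]
\end{lemma}
\begin{proof}
Let $\tilde h=\sum_{j\le d}h_j$. By Cauchy's formula there is $\zeta\in\mathbb C$, $|\zeta|=1$, such that $\sup_{x\in B_R}|\tilde h(\zeta x)|\ge\mu_h(R)$. Markov's inequality and \eqref{eq:tail} show that $|h(\zeta x)|\ge\mu_h(R)/4$ on a closed real ball $B'\subset B_R$ of radius $cR/d^2$. By \eqref{eq:rem}, applied to $g(\zeta\,\cdot)$, some $x\in B'$ satisfies $|g(\zeta x)|\ge N^{-Cm}M_g(R)$. At this point
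\[
|g(\zeta x)h(\zeta x)|\le\sum_{j\le d}R^j\sup_S|v_j|+R^{d/2}\le N^C\mu_v(R).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr:key}}
Put $\Gamma(\tau)=\log M_g(e^\tau)$ and $V(\tau)=\log\mu_v(e^\tau)$. Both functions are convex. Their right derivatives satisfy $0\le V'\le d$ on $\R$ and $0\le\Gamma'\le CN$ on $(-\infty,-2]$.

Combine Lemma \ref{l:orth} for $r=e^\tau$, $K=e^s$ with Lemma \ref{l:prod} for $R=Kr$. For $s\ge C_1\log N$ and $\tau\le-4s$ we obtain
\begin{multline}\label{eq:main}
\Gamma(\tau+s)-\Gamma(\tau)\le C_2\log N\,\big(1+\Gamma(\tau+s+2)-\Gamma(\tau+s)\big)\\
+V(\tau+s)-2V(\tau)+V(\tau-s),
\end{multline}
where $C_2$ does not depend on $s$. Fix $s=(C_1+8C_2)\log N$ and $\tau_1=-4s$.

Suppose that $\tau_0\le\tau_1$ and $\Gamma'(\tau_0)\ge1/2$. Let $X=\Gamma(\tau_1)-\Gamma(\tau_0)$, so that $\tau_1-\tau_0\le2X$. We integrate \eqref{eq:main} over $[\tau_0,\tau_1]$. By convexity, the integral of the left side is at least $sX$. On the right side,
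\[
\int_{\tau_0}^{\tau_1}\big(\Gamma(\tau+s+2)-\Gamma(\tau+s)\big)d\tau\le2\big(\Gamma(\tau_1+s+2)-\Gamma(\tau_0)\big)\le2X+CsN.
\]
The second difference of $V$ is non-negative, and its integral over the whole line is $s^2(V'(+\infty)-V'(-\infty))\le s^2d$. Therefore
\[
sX\le4C_2X\log N+Cs^2N,\qquad\text{and so}\qquad X\le CN\log N.
\]

Let $\tau_*$ be the infimum of all such $\tau_0$, or $\tau_*=\tau_1$ if there are none. Put $R=e^{\tau_*}$. We have shown that $\tau_1-\tau_*$ and $\Gamma(\tau_1)-\Gamma(\tau_*)$ are at most $CN\log N$. Since $\Gamma(\tau_1)\ge CN\tau_1$, this gives
\[
R\ge N^{-CN},\qquad M_g(R)\ge N^{-CN}.
\]
To the left of $\tau_*$ we have $\Gamma'<1/2$, whence $M_g(R/25)\ge M_g(R)/5$. By the Schwarz lemma, $|g-g(0)|\le\frac2{25}M_g(R)$ in $\CB_{R/25}$. It follows that $|g(0)|\ge\frac3{25}M_g(R)$, and then that $|g|\ge\frac1{25}M_g(R)$ in $\CB_{R/25}$. Thus $w/v=g_1/g$ is holomorphic and bounded by $N^{CN}$ in this ball. \qed

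\section{The Harnack inequality and Cauchy estimates for the ratios}\label{se:6}
\subsection{Proof of Theorem \ref{th:an}}
Normalize $\|u\|_{3/4}=\|v\|_{3/4}=1$ and fix $x\in B_{1/2}$. Let $a(x)$ be the matrix of leading coefficients of $L_2$. Make the change of variables $z\mapsto x+\rho\,a(x)^{1/2}z$ with a small $\rho=\rho(n,\lambda)$. Then $\rho^2L_2$ becomes an operator of the type considered in Section \ref{se:5}, with a larger $\lambda$. The functions $u$ and $v$ become holomorphic and bounded by $C$ in $\CB_1$. By Proposition \ref{pr:area}, $M_v(1/2)\ge e^{-C\Lambda}$ in the new variables.

Apply Proposition \ref{pr:key} to $v/C$ and $w=u/C$, with $N$ a constant multiple of $\Lambda$. In the original variables, $f$ is holomorphic and bounded by $A_0=\exp(C\Lambda\log\Lambda)$ in $\CB_{1/A_0}(x)$. Exchanging $u$ and $v$ shows that $1/f$ is holomorphic near $x$ and $|f(x)|\ge1/A_0$. Since $x$ was arbitrary, Cauchy's inequalities give
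\[
|D^\alpha f(x)|\le\alpha!\,A_0(nA_0)^{|\alpha|}\le\alpha!\,A_0^2(nA_0)^{|\alpha|}\inf_{B_{1/2}}|f|.
\]
The theorem follows with $A=nA_0^2$. \qed

\subsection{Concluding remarks and questions}
Theorem \ref{th:an} falls short of the natural Harnack bound $e^{C\Lambda}$ by a logarithm in the exponent. The main loss occurs in Lemma \ref{l:prod}: the function $h$ may concentrate on a thin set where $g$ is small. We do not know whether the bound for $|w/v|$ in Proposition \ref{pr:key} can be improved to $e^{CN}$.

The gap is much wider for derivatives. The functions $e^{Tx_1}\sin Tx_2$ and $\cosh Tx_1\sin Tx_2$ show that the radius of analyticity of $f$ can be as small as $C/\Lambda$. We know no example in which it is of smaller order. Is it true that $|\nabla\log|f||\le C\Lambda$ in $B_{1/2}$ in every dimension? For harmonic functions this would imply, by scaling, that an entire harmonic function of exponential type zero is determined by its zero set up to a constant factor. That question was raised in \cite{BFHK} and recalled in \cite{LM2}, and our results do not settle it.

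\end{document}
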